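\documentclass[aps,prb,preprint]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\ve}{\varepsilon}
\newcommand{\M}{\mathsf{M}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\U}{\mathcal{U}}

\begin{document}

\title{Exact Creep Law for a Flux Line Driven Across Twin Planes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study a flux line pushed by a weak current $J$ across a random family of parallel twin planes. For a lattice line with local thermal dynamics, at any temperature and for any bounded distribution of pinning energies, we prove an exact asymptotic law for the logarithm of the time needed to cross a sample. The coefficient of $1/J$ is obtained from an integral of a generalized Lyapunov exponent. Optimal breaks, half loops and the mesoscopic regime of narrow samples are three limits of this one formula. A long line leaves a trap through many superkinks nucleated in parallel. This halves the barrier of each trap and, in the regime of breaks, divides the exponent of the resistivity by four.
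\end{abstract}

\maketitle

Twin boundaries are strong pinning centers in YBa$_2$Cu$_3$O$_{7-x}$. When the field lies in the twin planes and the Lorentz force is normal to them, they reduce the resistivity sharply \cite{kwok}. A twin binds a flux line along its whole length, so at a small current density $J$ the line can advance only by thermal activation over barriers that grow as $J$ decreases.

Nelson and Vinokur described such motion as the hopping of superkinks between pins \cite{nv}. Marchetti and Vinokur \cite{mv} observed that across parallel twins the hopping is one dimensional, so that a line cannot avoid the rare stretches with no favorable twin. Adapting the theory of breaks in disordered wires \cite{breaks}, they estimated $\ln\rho\sim-J^*/J$ in wide samples, a mesoscopic law in narrow ones, and a crossover to escape by half loops. These estimates assign one activated jump to each trap and leave the numerical factors in the exponent open. Later work sharpened the theory of breaks for electrons \cite{fogler} and treated the collective pinning of a flux lattice by planes \cite{planar}. Exact creep laws are known for a particle in one dimension \cite{ldv}. For extended objects, sharp activation exponents have been proved in clean systems, such as the Ising model in a weak field \cite{ss} and a finite interface pulled from a sticky wall \cite{ly}. We know of no derivation of the laws of Ref.~\cite{mv} from the dynamics of the line, and of no determination of their coefficients.

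In this paper we supply both, for a {\it single line} on a lattice. We assume neither an Arrhenius law nor a mechanism of escape. The result covers all temperatures and includes the infinitely long line, for which one jump per trap gives the wrong exponent.

We describe the line by its positions $h_z\in\{0,1,2,\dots\}$ across the twins, where $z$ runs over a ring of $L$ sites or over the infinite chain. Its free energy is
\begin{equation}
F/T=\sum_z\big[K|h_{z+1}-h_z|+V(h_z)-fh_z\big].
\end{equation}
As in the tight-binding picture of Refs.~\cite{nv,mv}, a kink costs an energy proportional to its span. With lattice constants $\delta_y,\delta_z$ we have $K=E_k\delta_y/Td>0$, where $E_k$ is the energy of a kink of span $d$, and $f=f_L\delta_y\delta_z/T$, where $f_L=\phi_0J/c$. The $V(y)$ are independent and identically distributed, and their support has lowest point $0$ and highest point $V_1>0$. Other vortices enter only by blocking the deepest twins, so the level $V=0$ plays the role of the chemical potential. Each $h_z$ moves by $\pm1$ at the rate $\min(1,e^{-\delta F/T})$. The line starts from $h\equiv0$, and $\tau$ is the first time at which $h_0$ reaches the sample width $W$.

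To state the result, put $u(y)=e^{-V(y)+fy}$. For an interval $I$ of levels let $\M_I$ be the transfer matrix $\sqrt{u(y)u(y')}\,e^{-K|y-y'|}$, $y,y'\in I$. It is positive definite. Write its eigenvalues as $e^{-\nu_i}$, let $\ve(I)=\min_i\nu_i$, and define
\begin{equation}
X_I(\ve)=e^{K|I|}\prod_i\big(1-e^{\ve-\nu_i}\big)_+ ,
\end{equation}
where $x_+=\max(x,0)$. A superscript $0$ means $f=0$, $X_n^0$ refers to an interval of $n$ levels, and a bar denotes the disorder average. With $\Delta=\ln\coth(K/2)$, set
\begin{equation}
\Lambda_q(\ve)=\lim_{n\to\infty}\frac1n\ln\overline{X_n^0(\ve)^q},\qquad
\Phi_q=\int_{-\Delta}^{\infty}[\Lambda_q(\ve)]_+\,d\ve .
\end{equation}
Thus $\Lambda_q$ is a generalized Lyapunov exponent \cite{gle}, restricted to potentials with no state below $\ve$.

Our main result is the following. {\it Let $f\to0$ at fixed $K$ and fixed law of $V$, with $f\ln W\to w\in(0,\infty)$ and $f\ln L\to\lambda\in(0,\infty)$. Then, in probability,}
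\begin{equation}
\label{main}
f\ln\tau\to\max\{\theta_1(w),\ \theta_2(w)-\lambda\},\qquad
\theta_p(w)=\inf_{0<q\le p}\frac pq\,(w+\Phi_q).
\end{equation}
{\it For the infinite line the limit is $\theta_1(w)$.}

Since $\Phi_q$ is finite and convex in $q$, both infima lie at $q=p$ once $w$ is large enough. The velocity $v=W/\tau$, and with it $\rho\propto v/J$, is then independent of $w$:
\begin{equation}
\label{wide}
-f\ln v\to\max\{\Phi_1,\ \Phi_2-\lambda\}.
\end{equation}

Equation (\ref{main}) has a simple interpretation. In a trap, superkink pairs nucleate at a rate $X^{-2}$ per site. A short ring waits a time $X^2/L$ for one pair. On a long line many pairs nucleate, spread and merge within a time $X$, a mechanism familiar from clean systems \cite{bl,ss}. The sum of these times over the sample behaves like the partition function of the random energy model \cite{rem}.

The coefficient is explicit up to an error that is exponentially small at large $K$. We show below that
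\begin{equation}
\label{closed}
0\le\Phi_q-\int_0^\infty\Big[qK+\ln\overline{(1-e^{\ve-V})_+^{\,q}}\Big]_+d\ve\le qK\Delta .
\end{equation}
Consider strong and dilute pins. Let a free line have energy $U$ per unit length, and let $\mathcal N(e)$ be the number of twins per unit width with line energy below $e<U$. Taking $\delta_z\to\infty$ and then $\delta_y\to0$ in Eq.~(\ref{closed}), the average becomes $1-\delta_y\mathcal N(e)$ and
\begin{equation}
\frac{\Phi_q}{f}=\frac1{f_L}\int_0^U\Big[\frac{qE_k}{Td}-\mathcal N(e)\Big]_+de .
\end{equation}
For a constant density of states, $\mathcal N=ge$, we use the scales of Ref.~\cite{mv}: $\alpha=gdU$, $J_1=cU/\phi_0d$ and $J^*=(J_1/\alpha)(E_k/T)^2$. Then $\Phi_q/f=q^2J^*/2J$ for $qE_k/T<\alpha$, and $\Phi_q/f=(J_1/J)(qE_k/T-\alpha/2)$ otherwise. Table~\ref{tab} lists the resulting laws, with their coefficients. One jump per trap corresponds to $q=2$, which for $\alpha>2E_k/T$ gives $\ln\rho=-2J^*/J$. By Eq.~(\ref{wide}) this value is reached only as $\lambda\to0$. The exponent decreases linearly in $\ln L$ and settles at a quarter of it.

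\begin{table}
\caption{Leading behavior of $\ln\tau$ for an infinite line and strong, dilute pins with a constant density of states.}
\label{tab}
\begin{ruledtabular}
\begin{tabular}{llll}
Regime & $\ln W_c$ & $W>W_c$ & $W<W_c$\\ \hline
Breaks, $\alpha>E_k/T$ & $J^*/2J$ & $\ln W+J^*/2J$ & $(2J^*\ln W/J)^{1/2}$\\
Half loops, $\alpha<E_k/T$ & $\alpha J_1/2J$ & $\ln W+(J_1/J)(E_k/T-\alpha/2)$ & $(2J^*\ln W/J)^{1/2}$
\end{tabular}
\end{ruledtabular}
\end{table}

We begin the proof with the properties of $X_I$. Throughout, $C$ denotes constants independent of $f$. For $I=[y_-,y_+]$ the weight of all superkinks that cross $I$ is
\begin{equation}
\label{G}
G_I(\ve)=\sum_{n\ge0}\ \sum_{y_1,\dots,y_n\in I}
e^{-K(|y_1-y_-|+|y_2-y_1|+\cdots+|y_++1-y_n|)}\prod_{i=1}^ne^{\ve}u(y_i).
\end{equation}
The series converges precisely when $\ve<\ve(I)$, and $G_I=1/X_I$. Indeed, let $\mathsf K$ be the matrix $e^{-K|y-y'|}$ on $I$. Then $e^KG_I$ is the corner element of $(\mathsf K^{-1}-e^\ve u)^{-1}$. Since $\mathsf K^{-1}$ is tridiagonal, the corresponding cofactor does not depend on $u$, whence $G_I=e^{-K|I|}/\det(1-e^\ve\M_I)$. We need three consequences.

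(a) $X_I$ increases with each $V(y)$ and decreases with $\ve$. For adjacent intervals $X_{I\cup I'}\le X_IX_{I'}$, as we see by keeping only the paths that visit $I$ first and then $I'$. Hence the limit $\Lambda_q$ exists, is convex in $q$, is nonincreasing in $\ve$, and obeys $\Lambda_q\le n^{-1}\ln\overline{(X_n^0)^q}\le qK$ for every $n$.

(b) If $I$ is cut into $k$ intervals $I_i$ and $\ve\le\ve(I)-\zeta$, then $X_I\ge(1-e^{-\zeta})^{2k}\prod_iX_{I_i}$. Each cut changes $\M_I$ by a matrix of rank two, so the eigenvalue counting function changes by at most $2k$. On the spectrum, $\ln(1-e^{\ve-\nu})$ is monotone and lies between $\ln(1-e^{-\zeta})$ and $0$.

(c) If every subinterval of at most $r$ levels has $\ve(\cdot)\ge\ve$, then $\ve(I)\ge\ve-C/r$. To see this, restrict the positive, normalized top eigenvector $\phi$ to each window of $r$ levels and sum over windows. This gives $\sum_{y,y'}(r-|y-y'|)_+\,\phi(y)\M_I(y,y')\phi(y')\le re^{-\ve}$. The terms proportional to $|y-y'|$ total at most $Ce^{-\ve}$, because $u\le e^{-\ve}$.

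We also have $\mathsf K\le e^\Delta$ as an operator, so $\M_I\le e^\Delta u$ and $\ve(I)\ge\min_I(V-fy)-\Delta$. The same inequality gives $\Lambda_q(\ve)\ge qK+\ln\overline{(1-e^{\ve+\Delta-V})_+^q}$. Together with (a) for $n=1$, this proves Eq.~(\ref{closed}). It shows too that $\Lambda_q$ is finite for $\ve<V_1-\Delta$. A constant trial vector shows that $\Lambda_q=-\infty$ for $\ve>V_1-\Delta$.

All our processes are driven by the same noise. Each move $y\to y\pm1$ at each site has its own Poisson clock of unit rate, and each ring carries a uniform number that decides acceptance. Upward rates increase, and downward rates decrease, with the neighboring heights. The order between two lines is therefore preserved, also when the lower one has a ceiling or the upper one a floor. Stationary processes are obtained by starting in the infinite past \cite{pw}, and are ordered in the same way. By counting jumps, a stationary process on $n$ sites visits a set of probability $P$ within a time $t$ with probability at most
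\begin{equation}
\label{visit}
(1+2nt)P .
\end{equation}
Differences between two coupled lines spread at a bounded speed. With probability tending to one, $h_0$ is thus the same on the ring and on the infinite line up to the time $e^{(\lambda-1)/f}$. Taking $\lambda$ large, we need only treat rings.

We first bound $\tau$ {\it from below}. Choose $\zeta$ small, then $r$ large, then $n$ much larger, and put $\ve_*=-\Delta+3\zeta$. A {\it trap of strength} $B$ is a strip of levels, translated to $S=[0,b]$, with $V\le\zeta$ on its first $r$ levels and $X_I(\ve_*)\ge e^{B/f}$ on the remainder $I=[r,b]$. A constant trial vector on the first $r$ levels gives $\ve(S)\le\ve_*-\zeta$. For an eigenvector $\phi$ of $\M_S$, the function $\chi=\sqrt u\,\phi$ satisfies
\begin{equation}
\label{eig}
\chi(y)=e^\nu u(y)\sum_{y'}e^{-K|y-y'|}\chi(y').
\end{equation}
If $\nu\le\ve_*$, iterating this equation on $I$ reproduces the series (\ref{G}) and gives $|\phi(b)|\le CG_I(\ve_*)$. A ring in equilibrium in $S$ therefore touches the top at a given site with probability
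\begin{equation}
\label{contact}
\M_S^L(b,b)/{\rm Tr}\,\M_S^L\le Ce^{-2B/f}+e^{-\zeta L}.
\end{equation}

To find how often traps occur, fix $p\in\{1,2\}$ and $0<w'<w''<w$. The function $\sigma[w'+\int_{-\Delta+4\zeta}^{\ve_1}\Lambda_{1/\sigma}\,d\ve]$ is convex in $\sigma\ge1/p$, concave in $\ve_1\in[-\Delta+4\zeta,V_1-\Delta-\zeta]$, and continuous in each variable. As the second range is compact, the infimum over $\sigma$ and the supremum over $\ve_1$ can be exchanged \cite{sion}. Using (a), we find a single $\ve_1$ such that for all $0<q\le p$
\begin{equation}
\label{psi}
\frac pq\,[w'+\Psi(q)]\ge\theta_p(w')-O(\zeta),\qquad
\Psi(q)=\frac1n\int_{-\Delta+4\zeta}^{\ve_1}\ln\overline{X_n^0(\ve)^q}\,d\ve .
\end{equation}
The function $\Psi$ is smooth for $q>0$. By Eq.~(\ref{psi}), $[w''+\Psi(q)]/q$ diverges as $q\to0$, so it has a minimum at some $q\in(0,p]$. Put $B=\Psi'(q)$ and $\Sigma=qB-\Psi(q)\ge0$. At the minimum $\Sigma\le w''$, with equality if $q<p$. In either case
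\begin{equation}
\label{opt}
w''-\Sigma+pB=\frac pq\,[w''+\Psi(q)]\ge\theta_p(w')-O(\zeta).
\end{equation}

Let $I$ consist of $\lfloor(\ve_1+\Delta-4\zeta)/nf\rfloor$ blocks $I_i$ of $n$ levels. The variables $x_i=X^0_{I_i}(\ve_*+\zeta+f\max I_i)$ are independent, $x_i\le X_{I_i}(\ve_*+\zeta)$, and $f\sum_i\ln\overline{x_i^q}\to\Psi(q)$. Weight their law by $\prod_i x_i^q$ and apply Chebyshev's inequality, as in Cram\'er's theorem. We obtain $\prod_ix_i\ge e^{(B-\zeta)/f}$ with probability at least $e^{-[\Sigma+O(\zeta)]/f}$.

We require in addition that $V\ge V_1-\zeta/2$ on the $2r$ levels around each junction of two blocks. Increasing events of independent variables are positively correlated \cite{harris}, so for large $n$ this costs at most a factor $e^{-\zeta/f}$. Every window of $r$ levels in $I$ now has $\ve(\cdot)\ge\ve_*+\zeta$. By (c) and (b), $X_I(\ve_*)\ge e^{(B-2\zeta)/f}$. The condition on the first $r$ levels costs only a constant factor. Disjoint strips are independent. With probability tending to one, the sample therefore contains $k\ge e^{[w-\Sigma-O(\zeta)]/f}$ disjoint traps $S_1<\dots<S_k$ of strength $B-2\zeta$. Each has $H=O(1/f)$ levels.

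Let $\xi^j$ be the stationary ring confined to $S_j$. These processes use different clocks and are independent. Call a point of space-time a {\it contact} of $\xi^j$ if $\xi^j$ is at the top of $S_j$ there. Initially $h\le\xi^j$. A discrepancy $h_z>\xi^j_z$ can appear only when a clock of $S_j$ rings at $z$, and only if a neighbor already has a discrepancy or $z$ is a contact. In the latter case $h_z$ also exceeds $\xi_z^{j-1}$. We trace discrepancies back in time from $h_0=W$. If $\tau\le t$, we find successive contacts of $\xi^1,\dots,\xi^k$, joined to each other and to the origin by nearest-neighbor steps at ringing times.

The expected number of such sequences of $n'$ steps is at most $2^{n'}2^{n'+k}(2H)^{n'}t^{n'}/n'!$, counting directions, strips and clocks. For $t\ge k$, a chain of $50Ht$ steps or more is thus absent with probability tending to one. Now take $t=ks$ with $s=e^{[\max(B,2B-\lambda)-5\zeta]/f}$, and divide space-time into cells of duration $s$ and length $Hs$. A chain with fewer steps can place its contacts in only $C^k$ sequences of cells. By Eqs.~(\ref{visit}) and (\ref{contact}), a given cell holds a contact of $\xi^j$ with probability at most
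\[
CH\min(Ls,s^2)\,e^{-2(B-2\zeta)/f}\le e^{-\zeta/2f}.
\]
Hence ${\rm Prob}(\tau\le t)\le(Ce^{-\zeta/2f})^k+o(1)\to0$. This argument needs $s>1$. If $B\le5\zeta$ we use instead $\tau\ge W/2$, which holds with probability tending to one because $h_0$ rises at most at unit rate. In both cases
\[
f\ln\tau\ge w-\Sigma+\max(B,2B-\lambda)-O(\zeta).
\]
Inserting Eq.~(\ref{opt}) for $p=1$ and $p=2$, and letting $\zeta\to0$ and $w'\to w$, we obtain the lower bound in Eq.~(\ref{main}).

We now bound $\tau$ {\it from above}. Define
\begin{equation}
\X_b=\max_{n\ge0}X_{(b,b+n]}(-\Delta-fb-2f),
\end{equation}
with $X=1$ for the empty interval. Here $X$ vanishes once $n>(V_1+\Delta)/f+3$, so $1\le\X_b\le e^{K(V_1+\Delta+1)/f}$. We shall prove that for every small $\eta>0$ and {\it every} potential with values in $[0,V_1]$,
\begin{equation}
\label{quenched}
\tau\le e^{C\eta/f}\sum_{b\le W+Y}\big(\X_b+\X_b^2/L\big)
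\end{equation}
with probability tending to one uniformly in $V$. Here $Y=O(1/f)$ and $C$ is independent of $\eta$.

This is enough. Cutting the interval into blocks of $n$ levels and using (a) gives
\[
\limsup_{f\to0}f\ln\overline{\X_b^q}\le\int_{-\Delta}^\infty\Big[\frac1n\ln\overline{X_n^0(\ve)^q}\Big]_+d\ve ,
\]
which tends to $\Phi_q$ as $n\to\infty$ by dominated convergence. For $q\le p$ we have $\sum_b\X_b^p\le(\sum_b\X_b^q)^{p/q}$. Markov's inequality then turns Eq.~(\ref{quenched}) into the upper bound in Eq.~(\ref{main}).

To prove Eq.~(\ref{quenched}) we raise a floor under the line, one level at a time. Suppose that the line stays at or above some level, and translate that level to $0$. Fix a large constant $A$, to be specified later, and put
\[
m=\lceil\eta/f\rceil,\quad N=\lceil A/\eta\rceil,\quad Y=Nm,\quad b_j=jm,\quad\ve_j=\ve([0,b_j]).
\]
From now on $C$ depends only on $K$, $V_1$ and $A$. The sign $\lesssim$ means inequality up to a power of $1/f$, which may depend on $\eta$. A probability is {\it negligible} if it vanishes faster than every exponential in $1/f$, uniformly in $V$. Only $e^{O(1/f)}$ events will be combined, so negligible ones can be discarded.

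Nearly degenerate wells are handled by a separation of scales. Among the ranges $(f^{10i+10},f^{10i}]$, $1\le i\le N+1$, one contains none of the $N$ drops $\ve_{j-1}-\ve_j$. For that $i$ put $\ell=\lceil f^{-10i-5}\rceil$. Each index $j\ge1$ is then either {\it steep}, with $\ell(\ve_{j-1}-\ve_j)\ge f^{-5}$, or {\it flat}, with $\ell(\ve_{j-1}-\ve_j)\le2f^5$. We count $j=0$ as steep and set $b_{-1}=-1$.

A {\it box} is a run of $n$ sites, $\ell\le n\le6\ell$, with its two outer neighbors held at $0$ and its heights between $0$ and a ceiling. Let $\Omega_b$ be the set of configurations with maximum $b$, let $p_b$ be its Boltzmann weight, and let $Z_b=\sum_{b'\le b}p_{b'}$. Raising the first highest site is a one-to-one map, so
\begin{equation}
\label{P1}
p_{b+1}\ge e^{-C}p_b .
\end{equation}
Moreover $Z_b=\langle v_0,\M_{[0,b]}^{n-1}v_0\rangle$ with $v_0(y)=\sqrt{u(y)}\,e^{-Ky}$. Hence $Z_b$ lies within a factor $e^{CY}$ of $e^{-n\ve([0,b])}$. For steep $j\ge1$ and any $n\ge\ell/2$ it follows that
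\begin{equation}
\label{P2}
Z_{b_{j-1}}/Z_{b_j}\le e^{-f^{-4}} .
\end{equation}

Let $j<j'$ be consecutive steep indices, and write $\beta=b_{j'-1}$. We claim that
\begin{align}
p_{b'}&\lesssim p_b\qquad(b_j\le b<b'\le\beta),\label{P3}\\
\kappa\equiv p_\beta/Z_\beta&\gtrsim e^{-Cm}\X_{b_j}^{-2}.\label{P4}
\end{align}
For Eq.~(\ref{P3}), take a configuration in $\Omega_{b'}$ and cut out the $k$ sites from the first to the last one with $h_z\ge b$. By flatness, the possible pieces cut out have total weight at most $Ce^{-k\ve_j}$. Replace them by one site at height $b$. Let $y_*$ be a level where the top eigenvector of $\M_{[0,b_j]}$ has $\phi(y_*)^2\ge1/(Y+1)$. At the first passage through $y_*$, insert a loop of $k-1$ sites in $[0,b_j]$ that starts and ends at $y_*$. Such loops have total weight $\gtrsim e^{-k\ve_j}$. The result lies in $\Omega_b$, and the construction can be undone given three positions. This proves Eq.~(\ref{P3}), and with it $Z_\beta\lesssim Z_{b_j}$.

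For Eq.~(\ref{P4}), take a configuration of $n-k$ sites, $k\le\ell/2$, with maximum in $(b_{j-1},b_j]$. By Eq.~(\ref{P2}) and the spectral form of $Z$, these have total weight at least $\frac12e^{k\ve_j}Z_{b_j}$. After the first highest site insert a droplet of $k$ sites. It consists of a jump to $b_j$, a superkink across $I=(b_j,\beta]$, one site at $\beta$, and a return of the same kind. The jumps cost $e^{-Cm}$. Put $\ve=-\Delta-fb_j-2f$, so that $\ve\le\ve_j-2f\le\ve(I)-f$. The terms of $G_I(\ve)$ with more than $\ell/5$ sites then total at most $Cf^{-1}e^{-f\ell/5}$, while $G_I\ge e^{-KY}$. Summing over the shorter superkinks, and dividing by the number of choices of positions, gives $p_\beta\gtrsim e^{-Cm}G_I(\ve)^2Z_{b_j}$. This is Eq.~(\ref{P4}).

The central dynamical fact is that the maximum of the line is its only slow coordinate. {\it For any potential with $\max u/\min u\lesssim1$, the dynamics in a box, restricted to $\Omega_b$, has a relaxation time $\lesssim1$.} Polynomial relaxation is known for the line without a potential \cite{ms}. To allow an arbitrary one we use canonical paths \cite{js}. Suppose that each pair of states $\omega,\omega'$ is joined by a path of at most $\mathcal L$ moves. Suppose also that, for each move, the sum of $\pi(\omega)\pi(\omega')$ over the pairs that use it is at most $\mathcal C$ times its equilibrium flux, where $\pi$ is the equilibrium law. Then the relaxation time is at most $\mathcal{LC}$.

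Our paths come from the mountain climbing theorem \cite{climb}. It concerns two walks with steps $0,\pm1$ that start at a common minimum and end at a common maximum. Two climbers can traverse them while staying at equal heights, with backward steps allowed and level steps taken one at a time. To prove it, contract the level steps. In the graph of pairs of positions at equal height, only the starting and final pairs have odd degree, so they are connected. No pair need be repeated.

Draw $\omega,\omega'\in\Omega_b$ as staircase curves. A horizontal step at height $y$ has weight $u(y)$, and a vertical step has weight $e^{-K}$. Any curve of this kind, even one that retraces vertical steps, defines a configuration through the heights of its horizontal steps. The configuration weighs at least as much as the curve. Mark the first highest horizontal step on each of the two curves. Apply the theorem to the parts before the marks and to the parts after them, letting the climbers cross the marks together. We obtain pairs of points at equal heights, numbered $i=0,\dots,i_1$, which lead from the left ends to the right ends. The difference $D_i$ of their $z$ coordinates changes by at most one per step, and $D_0=D_{i_1}=0$.

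Join $i_1$ to $0$, so that the indices form a circle, and apply the theorem {\it a second time}, now to $D$. Two climbers go from a maximum of $D$ to a different index where $D$ is minimal, along the two arcs of the circle. When they stand at $i$ and $i'$, cut both curves at the pairs $i$ and $i'$ and exchange the pieces in between. These pieces have the same end heights and, since $D_i=D_{i'}$, the same number of horizontal steps. If that number is zero the exchange has no effect. We get two curves of $n$ horizontal steps, each with one mark, and the product of their weights is unchanged. At first we follow the curve that keeps the ends of $\omega$. Whenever a climber crosses the link between $i_1$ and $0$, the two curves trade roles, and we follow the other one so that the configuration does not jump. The number of crossings is odd, so we pass from $\omega$ to $\omega'$.

A step that leaves $D$ unchanged does not alter the configuration. A step that changes $D$ removes one unmarked horizontal step at one cut and adds one at the other. We carry it out by sliding that horizontal step along the curve. This takes $\lesssim1$ single-site moves, stays in $\Omega_b$, and changes the weight of the curve by at most $\max u/\min u$. Hence $\mathcal L\lesssim1$. At any moment $\omega$ and $\omega'$ can be recovered from the present configuration $h$, the complementary configuration $h'\in\Omega_b$, and a bounded number of positions and heights. Also $\pi(\omega)\pi(\omega')\lesssim\pi(h)\pi(h')$. Summing over $h'$, and noting that all rates are $\gtrsim1$, we find $\mathcal C\lesssim1$. This proves the claim.

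It extends to a range of consecutive maxima, in the manner of the decomposition method \cite{jstv}. {\it If $p_{b'}\ge\Theta^{-1}\min(p_b,p_{b''})$ whenever $b\le b'\le b''$ in the range, the relaxation time is $\lesssim\Theta$.} Indeed, let $\varphi_b$ be the mean of a function $\varphi$ on $\Omega_b$, and let $\mathcal D$ be its Dirichlet form with unnormalized weights. The variances within the sets $\Omega_b$ contribute $\lesssim\mathcal D$. The map used for Eq.~(\ref{P1}) is a single move, and together with the variance bound in $\Omega_{b+1}$ it gives $p_b(\varphi_{b+1}-\varphi_b)^2\lesssim\mathcal D$. Telescoping from $b$ to the heaviest class $\hat b$ gives $p_b(\varphi_b-\varphi_{\hat b})^2\lesssim\Theta\mathcal D$, as required. Since $\ln(1/\min\pi)\lesssim1$, equilibrium is reached from any start, with negligible error, in a time $\lesssim\Theta$.

We can now follow the line. Let $\xi^{Q,j}$ be the stationary process in the box $Q$ with ceiling $b_j$. We say that $Q$ is at {\it stage} $j$ if $h\ge\xi^{Q,j}$ on $Q$. A box stays at a stage once it has reached it, and its sub-boxes are then at that stage too. Every box starts at stage $0$. For steep $j$ let $\U_j$ be the set of configurations with maximum above $b_{j-1}$. By Eqs.~(\ref{visit}) and (\ref{P2}), the chance that $\xi^{Q,j}$ leaves $\U_j$ in a time $e^{O(1/f)}$ is negligible. By Eq.~(\ref{P1}), the dynamics restricted to $\U_j$ with ceiling $b_j$ equilibrates within a time $t_1=e^{C_1m}$, where $C_1$ exceeds the constants met so far.

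This gives a criterion for reaching a stage. Suppose that a process in $Q$ with ceiling $b_j$ stays in $\U_j$ for a time $t_1$ with probability $1-P$. Its final law is then within $P$ of equilibrium, up to a negligible error. The process started flat at the ceiling lies above $\xi^{Q,j}$, so it stays in $\U_j$ and equilibrates as well. These two processes are ordered, and we can compare their mean total heights. Apart from a negligible term, they differ at time $t_1$ with probability at most $nYP$. When they agree, {\it the first lies above} $\xi^{Q,j}$.

Divide the ring into tiles of length between $\ell$ and $2\ell$. {\it Spreading} follows at once from the criterion. If a tile $Q$ is at a steep stage $j$, start a process in the union of $Q$ and its two neighbors from $\xi^{Q,j}$, extended by zero. It lies below $h$ and above $\xi^{Q,j}$, and so remains in $\U_j$. After a time $t_1$ the union of the three tiles is at stage $j$, except with negligible probability.

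{\it Nucleation} takes a tile from stage $j$ to the next steep stage $j'$. We use an auxiliary process with ceiling $b_{j'}$ and with the potential raised by $s\ge0$ on the levels above $\beta$. It lies below the process with the true potential and above the process with ceiling $b_j$. Let $P_s$ be its weight of $\U_{j'}$, and choose $s$ so that
\begin{equation}
\label{tune}
P_s=t_1^2\,p_\beta .
\end{equation}
At $s=0$ the left side is larger, by Eq.~(\ref{P2}). Truncating configurations at $\beta$ gives $P_s\le[(1+CYe^{-s})^n-1]p_\beta$. A solution therefore exists, and $e^s\lesssim1$.

On $\U_j$ the auxiliary process has $\Theta\lesssim e^{Cm}t_1^2$. For a middle class $b'\le b_j$ this follows from Eq.~(\ref{P1}). For $b_j\le b'\le\beta$ it follows from Eqs.~(\ref{P3}) and (\ref{tune}). For $b'>\beta$ it follows from $p_{b'}\gtrsim e^{-Cm}p_\beta$ and Eq.~(\ref{tune}). The process restricted to $\U_j$ thus equilibrates within a time $t_1^4$.

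Start the auxiliary process from the present value of $\xi^{Q,j}$. By Markov's inequality, except with negligible probability this value is one from which the chance of leaving $\U_j$ within the time $t_1^4$ is negligible. From such a start the process equilibrates in $\U_j$, and it is then found in $\U_{j'}$ with probability at least $\kappa/3$. By detailed balance the flux out of $\U_{j'}$ is at most $np_\beta$. The process therefore stays there for a further time $t_1$ with conditional probability at least $1-2n/t_1$. So does the process with the true potential started from the same configuration, which lies above it. Our criterion now applies to the latter with $P=2n/t_1$. Hence a trial of duration $2t_1^4$ brings the tile to stage $j'$ with probability at least $\kappa/5$, conditionally on the past. Trials in different tiles use independent clocks.

Suppose that all tiles are at stage $j$. Let $\kappa_0$ be the lower bound in Eq.~(\ref{P4}), and let $n_x$ be the smaller of $\lceil\X_{b_j}\rceil$ and the number of tiles. Allow $n_t=\lceil f^{-2}/\kappa_0n_x\rceil$ successive trials in each tile. Every run of $n_x$ tiles then has a success, except with negligible probability, and spreading fills the gaps. The whole ring reaches stage $j'$ within a time
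\begin{equation}
\label{stage}
2t_1^4n_t+n_xt_1\le e^{Cm}\big(\X_{b_j}+\X_{b_j}^2/L\big).
\end{equation}
After at most $N$ such steps and one more spreading step, every triple of tiles is at the last steep stage $j$. So is the box of $2\ell+1$ sites centered at any site $z$.

It remains to show that the line has left the floor. The later indices are flat, so $\ve_j\le\ve_N+1\le V_1-fY+1$. Consider an eigenvector of $\M_{[0,b_j]}$ with $\nu\le\ve_j+1$. For $y\le Y/2$ we have $e^\nu u(y)\le e^{V_1+2-A/2}$. Choose $A$ so that this is less than $(2\sum_{y\in\mathbb Z}e^{-K|y|/2})^{-1}$. By Eq.~(\ref{eig}), the maximum of $|\chi(y)|e^{K(Y/2-y)_+/2}$ then lies at $y>Y/2$. Hence $|\phi(0)|\le Ce^{-KY/4}$. The remaining eigenvectors contribute at most a fraction $e^{CY-\ell}$ of the norm of $\M^\ell v_0$. At the center of the box, therefore,
\begin{equation}
{\rm Prob}(\xi_z=0)=\frac{(\M^\ell v_0)(0)^2}{\|\M^\ell v_0\|^2}\lesssim e^{-KA/2f}.
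\end{equation}

For small $\eta$ the right side of Eq.~(\ref{quenched}) is at most $e^{[w+2K(V_1+\Delta+1)+1]/f}$. We take $KA/2>\lambda+2w+2K(V_1+\Delta+1)+2$ and apply Eq.~(\ref{visit}) to all $L$ sites and all $W$ floors. With probability tending to one, the line never returns to a floor that it has left during this whole time. The construction can thus be repeated one level higher, starting from the true floor at $0$. Adding the times (\ref{stage}) over all floors gives Eq.~(\ref{quenched}), and completes the proof of Eq.~(\ref{main}).

The law we have obtained fixes the term of order $1/J$ in $\ln\tau$. It does not give prefactors, the linear response of short lines, or the limit $W\to\infty$ taken at fixed current. The motion of other vortices, point disorder and free ends of the line are outside the model. Within it, the width and the thickness of the sample act in opposite ways. A wider sample contains deeper traps, until the optimal one is present. A longer line has more places at which to nucleate, until the spreading of superkinks limits the rate. Beyond both thresholds the resistivity obeys $\ln\rho\simeq-\Phi_1/f$.

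\end{document}
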